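\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tor}{{\operatorname{tor}}}

\title[The kernel of the Brauer-Manin pairing]
{On Hensel's lemma and the kernel of the Brauer-Manin pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
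\subjclass[2020]{Primary:\ 14F22;\ Secondary:\ 14G20, 14C22}
\keywords{Brauer group; Brauer-Manin pairing; local fields; principal units}

\begin{document}

\begin{abstract}
Geisser and Morin determined the kernel of $\Br(\X)\to\Br(\X_s)$ for a
regular proper model $\X$ of a variety over a $p$-adic field, with special
fiber $\X_s$. We give a short proof of their theorem. It rests on the remark
that, by Hensel's lemma, the $p$-th power map identifies the cohomology of the
units congruent to $1$ modulo $p^n$ with that of the units congruent to $1$
modulo $p^{n+1}$, for $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth proper variety $X$ over a $p$-adic field, evaluating Brauer
classes at closed points gives the Brauer-Manin pairing
$\Br(X)\times\CH_0(X)\to\Q/\Z$. On a curve, no non-zero class is orthogonal to
all zero-cycles, by Lichtenbaum \cite{licht}. In any dimension, if $X$ has a
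regular proper model $\X$, then the classes orthogonal to all zero-cycles are
those in $\Br(\X)$, by work of Colliot-Th\'el\`ene and Saito \cite{ctsaito}
and of Saito and Sato \cite{saisa}. A conjecture of Artin predicts that the
special fiber has finite Brauer group, so the following theorem should describe
$\Br(\X)$ up to a finite group.

\begin{theorem}[Geisser-Morin {\cite[Thm.\ 1.1]{gm}}]\label{main}
Let $K$ be a $p$-adic field and $\X$ a connected regular scheme, proper and
flat over $\O_K$. Write $\rho_X$ and $\rho_{\X_s}$ for the Picard numbers of
the generic fiber $X$ and the special fiber $\X_s$, write $I$ for the number of
irreducible components of $\X_s$, and put $r=\rho_{\X_s}-\rho_X-I+1$. Then
$$\textstyle
\ker\big(\Br(\X)\to\Br(\X_s)\big)\cong
(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P,$$
where $P$ is a finite $p$-group, $s+t=r$, and $s>0$ whenever $t>0$.
\end{theorem}

The difficulty lies in the $p$-primary part. Geisser and Morin reduce it to the
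study of $H^2$ of the sheaf of units which are trivial on $\X_s$. They compare
the derived $p$-completion of this sheaf with continuous cohomology on the
formal completion of $\X$, using a double pro-system and a lemma of Flach and
Siebel \cite[Lemma 2]{flach}, and then apply Grothendieck's existence theorem.
They also deduce that $\Br(\X)$ injects into the continuous cohomology of
$\G_m$ on the formal completion. This injectivity was later generalized by
Binda and Porta \cite{bp} using derived Azumaya algebras, and by Kresch and
Mathur \cite{km} using gerbes and Tannaka duality.

We give a proof of Theorem \ref{main} which needs no completion of complexes,
continuous cohomology, derived limits or stacks. Let $\U_n$ be the \'etale
sheaf of units congruent to $1$ modulo $p^n$, and let $C=H^2(\X,\U_2)$.
Hensel's lemma and proper base change show that the tower of groups
$H^2(\X,\U_n)$ is isomorphic to
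$$C\xleftarrow{\ p\ }C\xleftarrow{\ p\ }C\xleftarrow{\ p\ }\cdots.$$
Its limit is therefore torsion free. By the existence theorem the limit embeds
in the torsion group $\Br(\X)$, so it is zero. Hence $C$ has no non-zero
divisible subgroup, and the theorem follows by counting ranks.

The use of principal units and of the existence theorem is taken from
\cite{gm}, and our rank count is a variant of \cite[Prop.\ 2.1(2), 4.1]{gm}. The
bijectivity of the $p$-th power map between higher unit groups is classical for
local fields \cite[XIV \S4]{serre}, and roots of principal units are extracted
\'etale locally in the proof of \cite[Lemma 2]{flach}. Our contribution is the
identification of the tower and the argument with its limit. No result of
\cite{gm}, \cite{flach}, \cite{bp} or \cite{km} is used.

In the last section we note that the proof also gives a bound for $s$, which
recovers the computation in \cite{gm} for families of abelian and K3-surfaces.

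\subsection*{Notation:}
We keep the notation of Theorem \ref{main}. Connectedness of $\X$ is also part
of the conventions of \cite{gm}. We put $\X_n=\X\otimes_\Z\Z/p^n$. The Picard
numbers are $\rho_X=\rk\NS(X)$ and $\rho_{\X_s}=\rk\Pic(\X_s)$, where
$\NS(X)=\Pic(X)/\Pic^0(X)$. Cohomology is \'etale cohomology, and
$\Br(Y)=H^2(Y,\G_m)$. Replacing $\Br(\X_s)$ by its torsion subgroup does not
change the kernel in the theorem.

For an abelian group $A$ we write ${}_mA$, $A\{l\}$ and $A_\tor$ for its
$m$-torsion, $l$-primary and torsion subgroups. A $p$-primary group $A$ is
\emph{cofinitely generated} if ${}_pA$ is finite. Its Pontrjagin dual is then a
finitely generated $\Z_p$-module, so $A$ is the direct sum of a finite group
and $(\Q_p/\Z_p)^a$. The corank $a$ is additive in short exact sequences.

\section{The Picard and Brauer groups}

We use the following classical results.

\begin{proposition}\label{facts}
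1) The group $\Br(\X)$ is torsion \cite[Prop.\ 1.4]{brauerII}.

2) (Proper base change) If a torsion sheaf $\mathcal F$ on $\X$ restricts to
zero on $\X_s$, then $H^i(\X,\mathcal F)=0$ for all $i$ \cite[XII 5.5]{sga4}.

3) (Existence theorem) The map $\Pic(\X)\to\varprojlim\Pic(\X_n)$ is
surjective \cite[5.1.6]{ega}.

4) The groups $\NS(X)$ and $\Pic(\X_s)$ are finitely generated
\cite[XIII 5.1]{sga6}. (For the second group, note that $\Pic^0(\X_s)$ is
finite because the residue field is finite.)

5) If $A$ is an abelian variety over a $p$-adic field $F$, then $A(F)$ has a
subgroup of finite index isomorphic to $\O_F^{\dim A}$ \cite{mattuck}.
\end{proposition}

The next lemma allows us to work with $\X_2$ in place of $\X_s$.

\begin{lemma}\label{thick}
For all $i$, the kernel and cokernel of $H^i(\X_2,\G_m)\to H^i(\X_s,\G_m)$ are
finite $p$-groups. In particular, $\Pic(\X_2)$ is finitely generated of rank
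$\rho_{\X_s}$.
\end{lemma}

\begin{proof}
The immersion $\X_s\subseteq\X_2$ is a composition of closed immersions
$Y\subseteq Y'$ defined by square zero ideals $\mathcal J$. For each of these,
$x\mapsto 1+x$ gives an exact sequence
$0\to\mathcal J\to\G_{m,Y'}\to\G_{m,Y}\to0$ on the common \'etale site. The
groups $H^i(Y',\mathcal J)$ are finite $p$-groups because $Y'$ is proper over
$\Z/p^2$.
\end{proof}

\section{The sheaves of principal units}

Let $i_n:\X_n\to\X$ be the inclusion, and define the \'etale sheaf $\U_n$ on
$\X$ by the exact sequence
\begin{equation}\label{defU}
0\to\U_n\to\G_{m,\X}\to i_{n*}\G_{m,\X_n}\to0.
\end{equation}
At a geometric point with strictly henselian local ring $R$, the stalk of
$\U_n$ is $1+p^nR$ if the point lies over $\X_s$, and $R^\times$ if it lies
over $X$.

\begin{lemma}\label{hensel}
Let $n\geq2$ and $i\geq 0$. Then $H^i(\X,\U_n)$ is a $\Zp$-module, and
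$u\mapsto u^p$ induces an isomorphism
$$\varphi:H^i(\X,\U_n)\xrightarrow{\ \sim\ }H^i(\X,\U_{n+1}).$$
\end{lemma}

\begin{proof}
Let $l$ be any prime and put $n'=n+v_p(l)$. Both claims follow if we show that
$u\mapsto u^l$ defines a map $\U_n\to\U_{n'}$ which is bijective on cohomology.
We have
$$(1+p^nT)^l=1+lp^ng(T),\qquad
g(T)=T+\sum_{k=2}^{l}\binom lk\frac{p^{n(k-1)}}{l}\,T^k.$$
Since $n\geq2$, the polynomial $g$ lies in $\Zp[T]$ and is congruent to $T$
modulo $p$. In particular, the map $\U_n\to\U_{n'}$ is defined.

At a point over $\X_s$, the element $p$ is a non-zero-divisor in $R$ by
flatness. So $x\mapsto1+p^nx$ and $y\mapsto1+lp^ny$ are bijections from $R$ to
the two stalks, and they turn our map into $g:R\to R$. For $a\in R$, the
polynomial $g(T)-a$ reduces to $T-\bar a$ over the residue field, so it has
exactly one root in $R$ by Hensel's lemma. Thus the map is bijective on this
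stalk. At a point over $X$, it is the $l$-th power map of $R^\times$, which is
surjective with kernel $\mu_l(R)$ because $l$ is invertible in $R$.

Hence $\U_n\to\U_{n'}$ is surjective, and its kernel is a torsion sheaf which
vanishes on $\X_s$. This kernel has no cohomology by Proposition
\ref{facts}(2).
\end{proof}

For $n\geq2$ put $C_n=H^2(\X,\U_n)$ and
$$N_n=\coker\big(\Pic(\X)\to\Pic(\X_n)\big),\qquad
B_n=\ker\big(\Br(\X)\to\Br(\X_n)\big).$$
From \eqref{defU} we get exact sequences
\begin{equation}\label{NCB}
0\to N_n\to C_n\to B_n\to0,
\end{equation}
compatible with the maps $\iota:C_{n+1}\to C_n$ induced by
$\U_{n+1}\subseteq\U_n$. We write $N$, $C$, $B$ for $N_2$, $C_2$, $B_2$.

\begin{proposition}\label{key}
The $\Zp$-module $C$ has no non-zero divisible subgroup, and $C_\tor$ is a
finite $p$-group.
\end{proposition}

\begin{proof}
The composition $\iota\varphi$ is multiplication by $p$. So the isomorphisms
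$\varphi^{n-2}:C\to C_n$ identify the tower $(C_n,\iota)$ with $(C,p)$, and
$$V:=\varprojlim C_n\cong\{(c_0,c_1,\dots)\mid c_j\in C,\ c_j=pc_{j+1}\}.$$
This group is torsion free: it is a $\Zp$-module, and if a sequence $(c_j)$ is
killed by $p$, then $c_j=pc_{j+1}=0$ for all $j$.

Next, $\varprojlim N_n=0$. Indeed, given $(x_n)\in\varprojlim N_n$, we can
successively choose representatives $L_n\in\Pic(\X_n)$ with
$L_{n+1}|_{\X_n}=L_n$, by twisting any representative of $x_{n+1}$ with a
suitable line bundle on $\X$. By Proposition \ref{facts}(3) the $L_n$ come from
$\X$, so all $x_n$ vanish.

Taking the limit of \eqref{NCB}, we see that $V$ injects into
$\varprojlim B_n\subseteq\Br(\X)$, which is torsion. Hence $V=0$. Every element
of a divisible subgroup of $C$ is the first term of a sequence in $V$, so the
first claim follows.

By flatness $\U_2/\U_3\cong p^2\O_\X/p^3\O_\X\cong\O_{\X_1}$. Since
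$\iota:C_3\to C_2$ is identified with multiplication by $p$ on $C$, we obtain
an exact sequence
\begin{equation}\label{modp}
H^1(\X_1,\O_{\X_1})\to C\xrightarrow{\ p\ }C\to H^2(\X_1,\O_{\X_1}).
\end{equation}
The left group is finite, so $C_\tor=C\{p\}$ is cofinitely generated. It does
not contain $\Q_p/\Z_p$, hence it is finite.
\end{proof}

\section{The kernel of the reduction map}

\begin{proposition}\label{rank}
The group $N$ is finitely generated of rank $r$.
\end{proposition}

\begin{proof}
Finite generation follows from Lemma \ref{thick}. Fix a prime $l\neq p$, and
put $\chi(A)=\dim_{\F_l}A/l-\dim_{\F_l}{}_lA$ whenever both terms are finite.
By the snake lemma, if $\chi$ is defined on two terms of a short exact
sequence, then it is defined on the third and is additive. It equals the rank
on finitely generated groups and vanishes on $\Zp$-modules. We compute
$\chi(\Pic(\X))$ in two ways.

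By \eqref{defU}, the kernel of $\Pic(\X)\to\Pic(\X_2)$ is the quotient of the
$\Zp$-module $H^1(\X,\U_2)$ by the image of the finite group
$\O(\X_2)^\times$. With Lemma \ref{thick} this gives
$$\chi(\Pic(\X))=\rho_{\X_s}-\rk N.$$

On the other hand, $X$ is smooth, proper and geometrically connected over the
$p$-adic field $F=\O(X)$, and $\O(\X)=\O_F$. As $\X$ is regular, restriction of
divisors gives an exact sequence
$$0\to F^\times/\O_F^\times\to\Z^I\to\Pic(\X)\to\Pic(X)\to0$$
whose first term is $\Z$. If $A$ is the Picard variety of $X$ over $F$, then
$\Pic^0(X)\subseteq A(F)$, and the quotient embeds in $\ker(\Br(F)\to\Br(X))$
by the Hochschild-Serre spectral sequence. This subgroup of
$\Br(F)\cong\Q/\Z$ is killed by the degree of a closed point of $X$, so it is
finite. Thus $\chi(\Pic^0(X))=\chi(A(F))=0$ by Proposition \ref{facts}(5), and
$$\chi(\Pic(\X))=I-1+\rho_X.$$
Comparing the two values gives $\rk N=r$.
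\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We tensor \eqref{NCB}, for $n=2$, with $\Q/\Z$. Since $B$ is torsion and
$N\otimes\Q/\Z\cong(\Q/\Z)^r$, the Tor-sequence reads
$$C_\tor\to B\to(\Q/\Z)^r\to C\otimes\Q/\Z\to0.$$
The left term is a finite $p$-group by Proposition \ref{key}. The right term is
$p$-primary because $C$ is a $\Zp$-module. It is therefore a quotient of
$(\Q_p/\Z_p)^r$, and so isomorphic to $(\Q_p/\Z_p)^s$ for some $s\leq r$. It
follows that $B\{l\}\cong(\Q_l/\Z_l)^r$ for $l\neq p$, and that $B\{p\}$ is
cofinitely generated of corank $t=r-s$.

By Lemma \ref{thick}, the kernel of $\Br(\X)\to\Br(\X_s)$ contains $B$ with
quotient a finite $p$-group. So the same description applies to its primary
parts, and it is isomorphic to
$$\textstyle
\bigoplus_{l\neq p}(\Q_l/\Z_l)^{s+t}\oplus(\Q_p/\Z_p)^t\oplus P\cong
(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P$$
for a finite $p$-group $P$.

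Finally, suppose that $s=0$. Then $C\otimes\Q/\Z=0$, which means that
$C/C_\tor$ is divisible. If $p^e$ kills $C_\tor$, then $C/C_\tor$ is isomorphic
to the subgroup $p^eC$ of $C$, so it vanishes by Proposition \ref{key}. Hence
$N\subseteq C$ is finite, so $r=0$ and $t=0$.
\end{proof}

\section{Abelian and K3-surfaces}

The other end of the sequence \eqref{modp} bounds $s$. In \cite[\S6]{gm}, the
case of surfaces below is deduced from a finer description of $s$ in terms of
$H^2(X,\O_X)$.

\begin{corollary}
We have $s\leq\dim_{\F_p}H^2(\X_1,\O_{\X_1})$. In particular, if $\X$ is a
smooth family of abelian or K3-surfaces over $\Z_p$ with $r>0$, then $s=1$ and
$t=r-1$.
\end{corollary}

\begin{proof}
The $p$-torsion of $C\otimes\Q/\Z\cong(\Q_p/\Z_p)^s$ is isomorphic to
$(C/C_\tor)/p$. This is a quotient of $C/p$, which embeds in
$H^2(\X_1,\O_{\X_1})$ by \eqref{modp}. For the families in question,
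$\X_1=\X_s$ and $H^2(\X_s,\O_{\X_s})\cong\F_p$, so $s\leq1$. If $r>0$, then
$s>0$ by Theorem \ref{main}.
\end{proof}

\end{document}
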